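# Almost Gorenstein endomorphism rings in arbitrary multiplicity and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Anna and Strazzanti proved that a one-dimensional Cohen–Macaulay local ring $(R,\mathfrak m)$ is gAGL if and only if $\mathfrak m$ is an almost canonical ideal of $B=\mathfrak m:\mathfrak m$. This decides when $B$ is almost Gorenstein, provided $R$ has minimal multiplicity. We decide it for every multiplicity, and determine exactly which multiplicities, embedding dimensions and types occur. We show that their theorem is one case of a formula for all iterated endomorphism rings, and we prove a converse left open by Nari. Finally, we extend their theorem and our criterion to rings $\mathfrak p:\mathfrak p$ of arbitrary dimension. Over a Gorenstein ring the criterion is purely numerical.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Cohen–Macaulay (CM) local ring with $k$ infinite, having a canonical module $K$ that is a fractional ideal. Write $e,v,r$ for its multiplicity, embedding dimension and type. We abbreviate "almost Gorenstein" to AG. A semilocal ring is AG if its localizations at maximal ideals are.

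In Theorems A–C, $R$ has dimension one and is not a DVR. We normalize $R\subseteq K\subseteq\widetilde R$, where $\widetilde R$ is the integral closure, fix a reduction $(\alpha)$ of $\mathfrak m$, and put
$$B=\mathfrak m:\mathfrak m,\qquad J=J(B)\ \text{(the Jacobson radical)}.$$
Following [DS], $R$ is *gAGL* if $\mathfrak mKJ\subseteq R$. AG rings and 2-AGL rings are gAGL [DS, Remark 2.4].

### Previous results

- $B$ is Gorenstein if and only if $R$ is AG and $e=v$ (Barucci–Fröberg [BF]; Goto–Matsuoka–Phuong [GMP, Theorem 5.1]). A Gorenstein criterion for $I:I$ on curve singularities is in [GE, Theorem 5.1].
- If $e=v$ and $B$ is local with residue field $k$, then $B$ is AG and not Gorenstein if and only if $R$ is 2-AGL (Chau–Goto–Kumashiro–Matsuoka [CGKM]).
- $R$ is gAGL if and only if $\mathfrak m$ is almost canonical over $B$. If $B$ is AG then $R$ is gAGL, and the converse holds when $e=v$, but not in general (D'Anna–Strazzanti [DS, Theorem 3.4, Corollary 3.6, Example 3.7]).
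- For an AG numerical semigroup ring, $B$ is AG if and only if $e=r+r(B)$. If $e=v+1$, then $B$ is AG and not Gorenstein. Nari proved these facts, and left the converse of the second open except for Gorenstein $R$ [N, Theorem 3.7, Corollaries 3.10 and 3.11].
- Over an infinite coefficient field, the AG rings of minimal multiplicity are exactly the rings $\mathfrak m:\mathfrak m$ of Gorenstein rings with $e\le v+1$ (Kobayashi [Ko, Corollary 1.5]).

To my knowledge these are the best results on the question. All of them concern dimension one.

### New results

**Theorem A.** *The following are equivalent.*

1. *$B$ is AG.*
2. *$R$ is gAGL and $J$ is an Ulrich $R$-module, that is, $\mathfrak mJ=\alpha J$.*
3. *$R$ is gAGL and $\mathfrak m^2/\alpha\mathfrak m$ is a semisimple $B$-module.*
4. *$\mathfrak m^2KJ\subseteq\alpha R$.*

**Theorem B.**

(a) *If $e\le v+1$, then $B$ is AG if and only if $R$ is gAGL.*

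(b) *If $R$ is AG, then*
$$e-v\ \ge\sum_{\substack{\mathfrak n\in\operatorname{Max}B\\ B_{\mathfrak n}\text{ not Gorenstein}}}[B/\mathfrak n:k],$$
*with equality if and only if $B$ is AG. In particular, if $B$ is also local with residue field $k$, then $B$ is AG and not Gorenstein if and only if $e=v+1$.*

(c) *If $B$ is AG, then $\mathfrak m^3\subseteq\alpha\mathfrak m$ and*
$$e-v\le\min\left\{r,\binom{e-r}{2}\right\}.\tag{1}$$
*In particular $e\le\binom{v+1}2$. Conversely, all positive integers $e,v,r$ with $e>v$ and $e>r$ that satisfy (1) are the invariants of a reduced ring for which $B$ is AG.*

Part (a) fails for $e=v+2$, by the example $k[[t^6,t^7,t^{15},t^{17}]]$ of [DS]. Part (b) proves Nari's converse.

For a one-dimensional semilocal CM ring $A$, consider the Grauert–Remmert chain (see [F])
$$A_0=A,\qquad A_{n+1}=J(A_n):J(A_n).$$
Define the *level* of a fractional ideal $I$ by
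$$\lambda_A(I)=\inf\{n\ge0: IA_n\text{ is principal over }A_n\}\in\mathbb N\cup\{\infty\}.$$
Put $\gamma(A)=\lambda_A(K_A)$ and $\beta(A)=\lambda_A(J(A))$. Write $I^\vee=K:I$.

**Theorem C.**

(a) *$R$ is Gorenstein, AG, or gAGL if and only if $\gamma(R)\le0$, $\le1$, or $\le2$, respectively.*

(b) *For every $n\ge0$, we have $\gamma(R)\le n+1$ if and only if $\lambda_B(\mathfrak m^\vee)\le n$.*

(c) *For every $n\ge1$,*
$$n+\gamma(R_n)=\max\{\,n,\ \gamma(R),\ i+\beta(R_i)\ \ (0\le i<n)\,\}.$$
*In particular $1+\gamma(B)=\max\{\gamma(R),\beta(R)\}$.*

(d) *If $I$ is any fractional ideal and $A=I:I$, then $\gamma(A)=\max\{\lambda_A(I),\lambda_A(I^\vee)\}$.*

The main theorem of [DS] is the case $n=1$ of (b). Parts (c) and (d) decide when $R_n$ and $I:I$ are AG.

To pass to dimension $d\ge1$, let $A$ be a semilocal CM ring whose maximal ideals have height $d$. Let $\mathcal U(A)$ be the class of finite modules $C$ such that each $C_{\mathfrak n}$, $\mathfrak n\in\operatorname{Max}A$, is zero or is Ulrich of dimension $d-1$. Here *Ulrich* means CM with multiplicity equal to the number $\mu$ of generators. Call a fractional ideal $I$

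- *almost principal* if for each $\mathfrak n$ there is an embedding $A_{\mathfrak n}\to I_{\mathfrak n}$ with cokernel in $\mathcal U(A_{\mathfrak n})$;
- *almost canonical* if for each $\mathfrak n$ there is an embedding $I_{\mathfrak n}\to K_{A_{\mathfrak n}}$ with cokernel in $\mathcal U(A_{\mathfrak n})$.

Thus $A$ is AG in the sense of Goto–Takahashi–Taniguchi [GTT] exactly when $K_A$ is almost principal.

Now let $\dim R=d$. As in [GTT, Theorem 6.3], the role of $\mathfrak m$ is played by a prime $\mathfrak p$ with $R/\mathfrak p$ regular of dimension $d-1$. Assume that $R_{\mathfrak p}$ is not a DVR and that
$$r(R_{\mathfrak p})=r(R).\tag{T}$$
Condition (T) is automatic if $d=1$, if $R$ is Gorenstein, or if $\mathfrak p^2=a\mathfrak p$ for some $a\in\mathfrak p$ (Remark 6.3). It cannot be dropped in general (Example 6.4).

The ring $B=\mathfrak p:\mathfrak p$ is then CM (Proposition 6.1). We call $R$ *gAGL along $\mathfrak p$* if $\mathfrak pK/f\mathfrak p\in\mathcal U(B)$ for some nonzerodivisor $f\in K$. For $d=1$, this notion and that of almost canonical ideal agree with those of [DS], by §3 and part (a) below.

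**Theorem D.** *In this setting:*

(a) *$R$ is gAGL along $\mathfrak p$ if and only if $\mathfrak p$ is almost canonical over $B$.*

(b) *$B$ is AG if and only if $R$ is gAGL along $\mathfrak p$ and $\mathfrak p$ is almost principal over $B$.*

(c) *$R$ is AG if and only if $\mathfrak p$ is a canonical module of $B$. The ring $B$ is Gorenstein if and only if $R$ is AG and $\mathfrak p^2=a\mathfrak p$ for some $a\in\mathfrak p$.*

(d) *If $R$ is AG and $e\le v-d+2$, then $B$ is AG.*

(e) *If $R$ is Gorenstein, then $B$ is AG if and only if $e\le v-d+2$.*

The proofs use the factorization $K_B=\mathfrak p\cdot\mathfrak p^\vee$. In dimension one, the formula $K_B=\mathfrak mK$ is already in [DS]. Reading $JI=aJ$ as a module structure on $J$ is the point of view of the $I$-Ulrich modules of Dao–Maitra–Sridhar [DMS]. Our reduction to dimension one is modelled on [GTT, §3].

## 2. Preliminaries

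Unless stated otherwise, $A$ is a semilocal CM ring with infinite residue fields, all of whose maximal ideals have the same height $d\ge1$. Fractional ideals are finitely generated and contain a nonzerodivisor. Colons are taken in the total quotient ring. MCM means maximal Cohen–Macaulay. We use the following standard facts; see [BH, §§3.3, 4.6, 4.7] for duality and multiplicities.

**(P1)** If $K_A$ is a canonical fractional ideal and $X$ is an MCM fractional ideal, then $X^\vee=K_A:X$ is MCM and $X^{\vee\vee}=X$. If $A'$ is a finite birational extension that is MCM over $A$, then $K_A:A'$ is canonical for $A'$. For fractional $A'$-ideals the two duals coincide. When $d=1$, every fractional ideal is MCM.

**(P2)** A product $XY$ of fractional ideals is principal if and only if both factors are, since invertible ideals of a semilocal ring are principal.

**(P3)** No $A$-module is a finite union of proper submodules, because the residue fields are infinite. Hence, if $A'$ is a finite birational extension and $XA'$ is principal, then a generator can be chosen in $X$: avoid the proper submodules $X\cap\mathfrak NXA'$, for $\mathfrak N\in\operatorname{Max}A'$.

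**(P4)** If $1\in X\subseteq\widetilde A$ and $A'$ is a finite birational extension, then $XA'$ is principal if and only if $X\subseteq A'$. Indeed, if $XA'=uA'$, then $u^{-1}\in A'$ and $u$ is integral over $A'$, so $u\in A'$.

**(P5)** If $(A,\mathfrak n)$ is local of dimension one and not a DVR, then $\mathfrak n:\mathfrak n=A:\mathfrak n$ and $\ell((A:\mathfrak n)/A)=r(A)$. Since $K_A:\mathfrak nK_A=A:\mathfrak n$, duality gives $K_A:(\mathfrak n:\mathfrak n)=\mathfrak nK_A$.

**(P6)** Let $(A,\mathfrak n)$ be local and let $C$ be CM of dimension $d-1$. For a system of parameters $\mathbf x$ of $C$,
$$\mu(C)\le e(C)\le\ell(C/\mathbf xC).$$
The second inequality is an equality for *general* $\mathbf x$, meaning for $\mathbf x$ with image in a suitable nonempty open subset of $(\mathfrak n/\mathfrak n^2)^{d-1}$. So $C$ is Ulrich if and only if $\mathfrak nC=\mathbf xC$ for some, equivalently for general, $\mathbf x$. A general $\mathbf x$ is part of a minimal reduction of $\mathfrak n$. It is therefore $A$-regular, and $e(A/\mathbf xA)=e(A)$.

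**Lemma 2.1.** *Let $I$ be an MCM fractional ideal and $z\in I^\vee$ a nonzerodivisor. Then $K_A/zI\in\mathcal U(A)$ if and only if $I^\vee/zA\in\mathcal U(A)$. In particular, $I$ is almost canonical if and only if $I^\vee$ is almost principal.*

*Proof.* We may assume that $(A,\mathfrak n)$ is local. Both quotients are zero or CM of dimension $d-1$, by the depth lemma. Dualizing their defining sequences shows that the functor $C\mapsto C^\dagger=\operatorname{Ext}^1_A(C,K_A)$ exchanges them. If $\mathbf x$ is a system of parameters of $C$ with $\mathfrak nC=\mathbf xC$, then
$$C^\dagger/\mathbf xC^\dagger\cong\operatorname{Ext}^d_A(C/\mathbf xC,K_A)$$
is killed by $\mathfrak n$. Apply (P6). ∎

## 3. Dimension one: Theorems C and A

Here $d=1$, so $C\in\mathcal U(A)$ means $J(A)C=0$.

**Lemma 3.1.** *A fractional ideal $I$ is almost principal if and only if $IA_1$ is principal. If $a\in I$ generates $IA_1$, then $J(A)I=aJ(A)$.*

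*Proof.* If $IA_1$ is principal, it has a generator $a\in I$ by (P3). For any such $a$,
$$J(A)I=J(A)A_1I=aJ(A)\subseteq aA,$$
so $I$ is almost principal.

For the converse, invertibility of $IA_1$ can be checked at the maximal ideals of $A$. So assume that $(A,\mathfrak n)$ is local and $\mathfrak nI\subseteq aA\subseteq I$. The DVR case is trivial. Otherwise $A\subseteq a^{-1}I\subseteq A:\mathfrak n=A_1$, so $IA_1=aA_1$. ∎

Thus $A$ is AG if and only if $\gamma(A)\le1$, and $I$ is almost canonical if and only if $\lambda_A(I^\vee)\le1$. For local $A$, the last condition says that $z^{-1}I^\vee\subseteq\mathfrak n:\mathfrak n$ for some reduction $z$ of $I^\vee$. This is the definition in [DS].

By (P2) and the definition of the level,
$$\lambda_A(XY)=\max\{\lambda_A(X),\lambda_A(Y)\},\qquad \lambda_{A_j}(XA_j)=\max\{\lambda_A(X)-j,0\}.\tag{2}$$

Lying over gives $J\widetilde R\cap B=J$. Together with $B=R:\mathfrak m$ and $R_2=J:J$, this shows that for every fractional ideal $X\subseteq\widetilde R$,
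$$X\subseteq R_2\iff JX\subseteq B\iff\mathfrak mJX\subseteq R.\tag{3}$$

**Proof of Theorem C.** (a) The first equivalence is clear, and the second is Lemma 3.1. By (P4), $\gamma(R)\le2$ means $K\subseteq R_2$. By (3) this is the gAGL condition.

(b) Since $B\ne R$, we have $R:B=\mathfrak m$. Thus $K:BK=\mathfrak m$, so $\mathfrak m^\vee=BK$. Apply the second formula in (2).

(c) If $K_A$ is canonical for $A$, then $J(A)K_A$ is canonical for $A_1$. This can be checked at each maximal ideal $\mathfrak n$ of $A$. It is trivial if $A_{\mathfrak n}$ is a DVR, and otherwise follows from (P1) and (P5). By induction,
$$K\,J(R_0)J(R_1)\cdots J(R_{n-1})$$
is canonical for $R_n$. Now apply (2). For the special case, note that $\beta(R)\ge1$.

(d) We have $K:II^\vee=I^{\vee\vee}:I=A$. Hence $II^\vee=K:A$ is canonical for $A$, and (2) applies. ∎

**Proof of Theorem A.** Put $L=\alpha^{-1}\mathfrak m$. Then $B\subseteq L\subseteq\widetilde R$ and $L:L=B$. By (P5), $LK$ is canonical for $B$. By Lemma 3.1 and (P4), $B$ is AG if and only if $LK\subseteq R_2$. By (3), this is equivalent to condition 4.

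Since $1\in L\cap K$ and $R_2$ is a ring, $LK\subseteq R_2$ holds if and only if $K\subseteq R_2$ and $L\subseteq R_2$. The first inclusion says that $R$ is gAGL. The second says that $LJ=J$, that is, $\mathfrak mJ=\alpha J$. This gives the equivalence with condition 2.

Finally, by (3), $L\subseteq R_2$ is equivalent to $JL\subseteq B=L:L$, hence to $JL^2\subseteq L$. Since $L^2/L\cong\mathfrak m^2/\alpha\mathfrak m$, this gives the equivalence with condition 3. ∎

**Example 3.2.** The invariants $\gamma(R)$ and $\beta(R)$ can be any two positive integers.

Let $E(n)=k[[t^3,t^{3n+1},t^{3n+2}]]$, so that $E(0)=k[[t]]$. For $n\ge1$, the ring $E(n)$ has type two and maximal ideal $t^3E(n-1)$. Theorem C(c) gives $\gamma(E(n))=n$ by induction.

Given $i,j\ge0$, choose a proper canonical ideal $\mathfrak c$ of $E(j)$. Put $\mathfrak m=t^3E(i)\times\mathfrak c$ and $R=k+\mathfrak m$. Then $B=E(i)\times E(j)$, $\lambda_B(\mathfrak m)=j$ and $\lambda_B(\mathfrak m^\vee)=i$. Since $r=\ell(B/R)\ge3$, the ring $R$ is not Gorenstein. Hence $\gamma(R)=i+1$ and $\beta(R)=j+1$.

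## 4. Proof of Theorem B

Keep $L=\alpha^{-1}\mathfrak m$. From $\ell_R(\mathfrak m/\alpha\mathfrak m)=\ell_R(B/\alpha B)=e$ and $\ell_R(B/\mathfrak m)=r+1$ we get
$$h:=e-v=\ell_R(L^2/L),\qquad c:=e-r-1=\ell_R(L/B).$$

**(a)** A $B$-module of length at most one is semisimple. Apply Theorem A.

**(b)** Since $R$ is AG, we have $K\subseteq B$. So $L=LK$ is canonical for $B$. For $\mathfrak n\in\operatorname{Max}B$, put $h_{\mathfrak n}=\ell_{B_{\mathfrak n}}(L_{\mathfrak n}^2/L_{\mathfrak n})$. Then
$$h=\sum_{\mathfrak n}[B/\mathfrak n:k]\,h_{\mathfrak n}.$$

Because $L:L=B$, we have $h_{\mathfrak n}=0$ if and only if $L_{\mathfrak n}=B_{\mathfrak n}$. By (P4), this means that $B_{\mathfrak n}$ is Gorenstein.

If $h_{\mathfrak n}\le1$, then $\mathfrak nL_{\mathfrak n}\subseteq L_{\mathfrak n}:L_{\mathfrak n}=B_{\mathfrak n}$, so $B_{\mathfrak n}$ is AG. Conversely, suppose $B_{\mathfrak n}$ is AG. Lemma 3.1 and (P4) give $\mathfrak nL_{\mathfrak n}^2=\mathfrak nB_{\mathfrak n}\subseteq L_{\mathfrak n}$. So $L_{\mathfrak n}^2/L_{\mathfrak n}$ embeds in $(L_{\mathfrak n}:\mathfrak n)/L_{\mathfrak n}$, which has length one because $L_{\mathfrak n}$ is canonical.

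Thus $B_{\mathfrak n}$ is AG exactly when $h_{\mathfrak n}\le1$. Summing over $\mathfrak n$ proves (b).

**(c), the bounds.** Suppose $B$ is AG. Then $\mathfrak m^2\subseteq\mathfrak mJ=\alpha J$. Therefore $\mathfrak m^3\subseteq\alpha J\mathfrak m\subseteq\alpha\mathfrak m$, and
$$h=\ell(\mathfrak m^2/\alpha\mathfrak m)\le\ell(J/\mathfrak m)\le r.$$

Write $L=B+Ry_1+\dots+Ry_c$. Since $L$ is a $B$-module, $L^2=L+\sum_{i\le j}Ry_iy_j$. As $\mathfrak m$ kills $L^2/L$, we obtain $h\le\binom{c+1}2$. This proves (1). The inequality $h\le r$ says $e-r\le v$, so $e\le v+\binom v2=\binom{v+1}2$.

**(c), the realization.** Let $e,v,r$ be as in the statement. Set $h=e-v$, $c=e-r-1$, $N=c+1+h$ and $s=r-h$. Then
$$c\ge1,\qquad s\ge0,\qquad N+s=e,\qquad c+2\le N\le\binom{c+2}2.$$
Choose $N$ general points of $k^c$. They impose independent conditions on polynomials of degree at most two, and any $c+1$ of them are affinely independent.

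Let $W_0\subseteq k^N$ be the space of restrictions of polynomials of degree at most one. Then $1\in W_0$, $\dim W_0=c+1$, and $W_0^2=k^N$ in the product algebra $k^N$.

The algebra $\{u\in k^N:uW_0\subseteq W_0\}$ equals $k$. Otherwise it contains a nontrivial idempotent. Then $W_0$ is the direct sum of its restrictions to two complementary nonempty sets of points, of sizes $N'$ and $N''$. This gives
$$\min(N',c+1)+\min(N'',c+1)=c+1,$$
which is impossible because $N'+N''\ge c+2$.

Put $\Lambda=k^N\times k^s$, $W=W_0\times k^s$, and
$$R=k+Wt+t^2\Lambda[[t]]\subseteq\Lambda[[t]].$$
This is a complete reduced local ring, so it has a canonical fractional ideal. It has rank $e$ over $k[[t]]$, and $t$ is a reduction of $\mathfrak m$. So its multiplicity is $e$. Since $\mathfrak m^2=t^2\Lambda[[t]]$, its embedding dimension is $\dim W=e-h=v$.

By the previous paragraph, $B=(k\times k^s)+t\Lambda[[t]]$. So the type of $R$ is $\ell(B/R)=s+h=r$. Finally, $J=t\Lambda[[t]]$, and $J:J=\Lambda[[t]]$ is a product of DVRs. Hence $B$ is AG by Lemma 3.1. ∎

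The remaining case $e=v$ forces $r=e-1$. It is realized by the same construction with $W=\Lambda=k^e$.

## 5. Reduction to dimension one

Let $(A,\mathfrak n)$ be local of dimension $d$, and let $I$ be an MCM fractional ideal. For an $A$-regular sequence $\mathbf x$ of length $d-1$ in $\mathfrak n$, write $M'=M/\mathbf xM$. Say that $\mathbf x$ *tests* $a\in I$ if the map $A'\to I'$, $1\mapsto a$, is injective and its cokernel is killed by $\mathfrak n$.

The module $I'$ is torsion-free over $A'$. So $\mathbf x$ tests some element of $I$ exactly when $I'$ is isomorphic to an almost principal fractional ideal of $A'$.

**Lemma 5.1.** *For $a\in I$, the following are equivalent:*

1. *$a$ is a nonzerodivisor and $I/aA\in\mathcal U(A)$;*
2. *a general $\mathbf x$ tests $a$;*
3. *some $\mathbf x$ tests $a$.*

*Proof.* Put $C=I/aA$. Assume condition 1; the case $C=0$ is trivial. By (P6), a general $\mathbf x$ is regular on $A$ and on $C$, and $\mathfrak nC=\mathbf xC$. So $0\to A'\to I'\to C'\to0$ is exact and $\mathfrak nC'=0$. This gives condition 2, which implies condition 3.

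For the last implication, let $\varphi:M\to N$ be a map of finite modules and let $x\in\mathfrak n$ be $N$-regular. Suppose $\varphi$ is injective modulo $x$. Then $\ker\varphi=x\ker\varphi$, so $\varphi$ is injective. If $xn=\varphi(m)$, then $m\in xM$ and so $n\in\varphi(M)$. Thus $x$ is a nonzerodivisor on the cokernel.

Assume condition 3 and apply this observation repeatedly. We find that $A\to I$ is injective, and that either $C=0$ or $\mathbf x$ is $C$-regular. Since $\mathfrak nC=\mathbf xC$, condition 1 follows from (P6). ∎

**Theorem 5.2.** *Let $A$ be semilocal of any dimension, and let $I$ be an MCM fractional ideal with $II^\vee=K_A$. Then $A$ is AG if and only if $I$ is both almost principal and almost canonical.*

*Proof.* We may assume that $A$ is local. By Lemma 2.1, we must show that $K_A$ is almost principal if and only if $I$ and $I^\vee$ both are.

Suppose first that $\mathbf x$ is a regular sequence for which $I'$ and $(I^\vee)'$ are isomorphic to fractional ideals $X$ and $Y$ of $A'$. We claim that
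$$K_A'\cong XY.\tag{4}$$
The surjection $I\otimes I^\vee\to K_A$ induces a surjection $X\otimes Y\to K_A'$. The canonical module $K_A'$ of $A'$ is torsion-free, so this map factors through $XY$. Over the total quotient ring of $A'$, the map $XY\to K_A'$ becomes a surjection from the ring onto a faithful module. It is therefore injective, which proves (4).

Assume that $I$ and $I^\vee$ are almost principal. By Lemma 5.1, a general $\mathbf x$ tests an element of each. Then $X$ and $Y$ exist and are almost principal. By Lemma 3.1, (2) and (4), so is $K_A'$. Hence $A$ is AG by Lemma 5.1.

Conversely, assume that $A$ is AG, and let $\mathbf x$ test an element of $K_A$. For each prime $\mathfrak q$ minimal over $(\mathbf x)$, the module $(K_A')_{\mathfrak q}$ is cyclic. By Nakayama's lemma, $(K_A)_{\mathfrak q}=I_{\mathfrak q}(I^\vee)_{\mathfrak q}$ is principal. By (P2), both factors are principal.

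Thus $I'$ and $(I^\vee)'$ are torsion-free of rank one, so $X$ and $Y$ exist. By Lemma 3.1, (2) and (4), they are almost principal. Lemma 5.1 shows that $I$ and $I^\vee$ are almost principal. ∎

**Lemma 5.3.** *Let $A$ be a finite extension of the local ring $R$. Let $I$ be an almost principal MCM fractional ideal of $A$, and let $N\subseteq I$ be an $R$-submodule with $AN=I$. Then some nonzerodivisor $a\in N$ satisfies $I/aA\in\mathcal U(A)$.*

*Proof.* For each $\mathfrak n\in\operatorname{Max}A$, choose a sequence $\mathbf x$ that tests an element of $I_{\mathfrak n}$. Regard $X=I_{\mathfrak n}/\mathbf xI_{\mathfrak n}$ as a fractional ideal of $D=A_{\mathfrak n}/\mathbf xA_{\mathfrak n}$. By Lemma 3.1, $XD_1$ is principal. It is generated over $D_1$ by the image of $N$.

For each $\mathfrak N\in\operatorname{Max}D_1$, the elements of $N$ that map into $\mathfrak NXD_1$ therefore form a proper $R$-submodule. There are finitely many pairs $(\mathfrak n,\mathfrak N)$, so some $a\in N$ avoids all these submodules. Then $a$ generates each $XD_1$. By Lemma 3.1, each chosen $\mathbf x$ tests $a$. Apply Lemma 5.1. ∎

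## 6. Proof of Theorem D

Keep the hypotheses of Theorem D and put $S=R/\mathfrak p$. By the depth lemma, $\mathfrak p$ is MCM.

**Proposition 6.1.** *The ring $B$ equals $R:\mathfrak p$ and is MCM over $R$. Moreover*
$$B/R\cong S^r,\qquad\mathfrak p^\vee=BK,\qquad K_B:=K:B=\mathfrak pK=\mathfrak p\,\mathfrak p^\vee.$$

*Proof.* The ideal $\mathfrak p(R:\mathfrak p)$ lies in $\mathfrak p$, since otherwise $\mathfrak pR_{\mathfrak p}$ would be invertible. So $B=R:\mathfrak p$.

The $S$-module $K/\mathfrak pK$ has $r$ generators and has rank $r(R_{\mathfrak p})=r$. Hence it is free, and $\mathfrak pK$ is MCM by the depth lemma. It follows that $B=K:\mathfrak pK$ is MCM and that $K:B=\mathfrak pK$. In particular, $B$ is a CM ring whose maximal ideals have height $d$.

Dualizing the inclusions $\mathfrak pK\subseteq K$ and $\mathfrak p\subseteq R$ gives
$$B/R\cong\operatorname{Ext}^1_R(K/\mathfrak pK,K)\cong S^r,\qquad \mathfrak p^\vee/K\cong\operatorname{Ext}^1_R(S,K).$$

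Choose $g\in K$ whose image belongs to a basis of $K/\mathfrak pK$. The map $S\to K/\mathfrak pK$, $1\mapsto g$, is split injective. By naturality, multiplication by $g$ is then a surjection $B/R\to\mathfrak p^\vee/K$. So $\mathfrak p^\vee=K+gB\subseteq BK$. The reverse inclusion holds because $\mathfrak pBK=\mathfrak pK\subseteq K$. The last equality in the statement follows. ∎

**Proof of (a).** If $R$ is gAGL along $\mathfrak p$, then $\mathfrak p$ is almost canonical, because $K_B=\mathfrak pK$.

Conversely, suppose $\mathfrak p$ is almost canonical. By Lemma 2.1, $\mathfrak p^\vee=BK$ is almost principal. Lemma 5.3, with $N=K$, gives a nonzerodivisor $f\in K$ with $BK/fB\in\mathcal U(B)$. By Lemma 2.1, $\mathfrak pK/f\mathfrak p\in\mathcal U(B)$. ∎

**Proof of (b).** Combine Proposition 6.1, Theorem 5.2 and part (a). ∎

**Proof of (c).** By duality, $\mathfrak p$ is canonical for $B$ if and only if $BK$ is principal.

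Suppose $BK$ is principal. By (P3), $BK=fB$ for some $f\in K$. Then $\mathfrak pK=f\mathfrak p$, so $K/fR$ is an $S$-module. It is zero or has depth $d-1$, so it is free over the regular ring $S$. Hence it lies in $\mathcal U(R)$, and $R$ is AG.

Conversely, suppose $C=K/fR\in\mathcal U(R)$ for a nonzerodivisor $f\in K$. We claim that $\mathfrak pC=0$, and may assume $C\neq0$. Since $R$ is not regular, [GTT, Corollary 3.10] gives $f\notin\mathfrak mK$, so $\mu(C)=r-1$. The associativity formula gives
$$r-1=e(C)=\sum_{\mathfrak q\in\operatorname{Ass}C}\ell(C_{\mathfrak q})\,e(R/\mathfrak q)\ \ge\ \ell(C_{\mathfrak p})\ \ge\ \mu(C_{\mathfrak p})\ \ge\ r(R_{\mathfrak p})-1.$$
By (T), equality holds throughout. Thus $\operatorname{Ass}C=\{\mathfrak p\}$ and $\mathfrak pC_{\mathfrak p}=0$, which proves the claim. Now $K\subseteq f(R:\mathfrak p)=fB$, so $BK=fB$.

Finally, by (P2), $K_B=\mathfrak p\cdot BK$ is principal if and only if both factors are. For $a\in\mathfrak p$, the equality $\mathfrak p=aB$ is equivalent to $\mathfrak p^2=a\mathfrak p$. ∎

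For the last two parts, fix a general sequence $\mathbf x=x_1,\dots,x_{d-1}$ in $\mathfrak m$. It maps to a regular system of parameters of $S$. The ring $R'=R/\mathbf xR$ has multiplicity $e$, embedding dimension $v-d+1$ and type $r$, and it is not a DVR. Its maximal ideal is $\mathfrak m'=\mathfrak pR'$.

**Proof of (d).** By the proof of (c), there is a nonzerodivisor $f\in K$ with $K/fR$ free over $S$. So $\mathbf x$ tests $f$, and $R'$ is AG.

The sequence $\mathbf x$ is regular on $B$ and on $B/R\cong S^r$. Therefore $B'=B/\mathbf xB$ is torsion-free over $R'$, and
$$0\to R'\to B'\to k^r\to0$$
is exact. So $R'\subseteq B'\subseteq R':\mathfrak m'$. Comparing lengths using (P5) gives $B'=\mathfrak m':\mathfrak m'$.

By hypothesis, $e(R')\le v(R')+1$. So $B'$ is AG by Theorem B(a). Lemma 5.1, applied to $K_B$ at each maximal ideal, shows that $B$ is AG. ∎

Part (e) needs a lemma related to the results of [Ko].

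**Lemma 6.2.** *Let $(A,\mathfrak n)$ be local of dimension one and not a DVR, and let $\mathfrak c\subseteq\mathfrak n$ be a canonical ideal. Then $\mathfrak c\ne\mathfrak n$. If $\ell(A/\mathfrak c)=2$, then $\mathfrak n^2=\mathfrak c\mathfrak n$. If in addition $A$ is AG, then $e(A)=\mu(\mathfrak c)+1$.*

*Proof.* We have $\mathfrak c:\mathfrak c=A\ne\mathfrak n:\mathfrak n$, so $\mathfrak c\ne\mathfrak n$.

If $\ell(A/\mathfrak c)=2$, then $\mathfrak n^2A_1=\mathfrak n^2\subseteq\mathfrak c$. By (P5), $\mathfrak n^2\subseteq\mathfrak c:A_1=\mathfrak c\mathfrak n$.

If $A$ is also AG, then (P3) and Lemma 3.1 give $a\in\mathfrak c$ with $a\mathfrak n=\mathfrak c\mathfrak n=\mathfrak n^2$. Hence
$$e(A)=\ell(\mathfrak n/a\mathfrak n)=\ell(\mathfrak n/\mathfrak c)+\ell(\mathfrak c/\mathfrak c\mathfrak n)=1+\mu(\mathfrak c).\qquad∎$$

**Proof of (e).** One direction is (d). Suppose that $R$ is Gorenstein and $B$ is AG. By Proposition 6.1, $\mathfrak p$ is canonical for $B$, and $B/\mathfrak p$ is free of rank two over $S$.

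If $B$ is Gorenstein, then $\mathfrak p^2=a\mathfrak p$ by (c). So $R'$ has minimal multiplicity, and $e=v-d+1$. We may therefore assume that $B_{\mathfrak n}$ is not Gorenstein for some maximal ideal $\mathfrak n$.

*Step 1: the structure of $B/\mathfrak p$.* The ring $(B/\mathfrak p)_{\mathfrak n}$ is not regular. Otherwise, reduce $B_{\mathfrak n}$ modulo $d-1$ general elements. The image of $\mathfrak p$ would be both the maximal ideal and a canonical ideal, contrary to Lemma 6.2.

Consequently the two-dimensional $k$-algebra $B/(\mathfrak p+\mathbf xB)=B/\mathfrak mB$ has a localization that is not a field. So it is local with residue field $k$, and the same is true of $B$. The CM ring $B/\mathfrak p$ is not regular and has length two modulo $\mathbf x$, so $e(B/\mathfrak p)=2$.

The ideal $\mathfrak n/\mathfrak p$ needs at least $d$ generators, and it is generated by $\mathbf x$ and one more element. Hence $\mathbf x$ is linearly independent in $\mathfrak n/\mathfrak n^2$. This gives
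$$\mathbf xB\cap\mathfrak n^2=\mathbf x\mathfrak n.\tag{5}$$

*Step 2: $e(B)=e$.* Since $\mathbf x$ is regular on $B$ and on $B/\mathfrak p$, the image of $\mathfrak p$ in $B/\mathbf xB$ is a canonical ideal. It has colength two. Lemma 6.2 gives $\mathfrak n^2\subseteq\mathfrak p\mathfrak n+\mathbf xB$. By (5),
$$\mathfrak n^2=\mathfrak p\mathfrak n+\mathbf x\mathfrak n=\mathfrak m\mathfrak n.$$
So $\mathfrak mB$ is a reduction of $\mathfrak n$. As $B$ has rank one over $R$ and residue field $k$, we get $e(B)=e$.

*Step 3: the bound.* Choose a general sequence $\mathbf y$ of length $d-1$ in $\mathfrak n$, and put $A=B/\mathbf yB$. Then $e(A)=e(B)$, and $A$ is AG by Lemma 5.1. It is not a DVR, because $B$ is not Gorenstein. The ideal $\mathfrak pA\cong\mathfrak p/\mathbf y\mathfrak p$ is canonical and has colength $e(B/\mathfrak p)=2$. By Lemma 6.2,
$$e=e(A)=\mu_B(\mathfrak p)+1\le\mu_R(\mathfrak p)+1=v-d+2.$$
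The last equality holds because $\mathfrak p/\mathbf x\mathfrak p\cong\mathfrak m'$. ∎

**Remark 6.3.** Condition (T) is clear if $d=1$ or $R$ is Gorenstein. Suppose instead that $\mathfrak p^2=a\mathfrak p$ with $a\in\mathfrak p$, and let $\mathbf x$ lift a regular system of parameters of $S$.

Then $\mathfrak m^2\subseteq(a,\mathbf x)$, and $R/aR$ is CM with unique minimal prime $\mathfrak p/aR$. By the associativity formula, $R/(a,\mathbf x)$ and $R_{\mathfrak p}/aR_{\mathfrak p}$ have the same length $\ell$. Here $\ell\ge2$, since $R_{\mathfrak p}$ is not a DVR. Both rings have square-zero maximal ideal, so both have type $\ell-1$. Thus (T) holds.

**Example 6.4.** Theorem D fails without (T). Let
$$B=\mathbb C[[x,y,z]]/(x^2y+y^2z+z^2x),\qquad\mathfrak p=(xy,yz,zx)B.$$
The cubic is smooth, so $B$ is a normal Gorenstein domain and $\mathfrak p:\mathfrak p=B$. The ring $B/\mathfrak p$ is free of rank three over $S=\mathbb C[[x+y+z]]$.

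Let $R$ be the preimage of $S$ in $B$. Then $B$ is finite and birational over $R$, with $B/R\cong S^2$. So $R$ is a two-dimensional complete CM local domain, $R/\mathfrak p=S$ is regular, and $R_{\mathfrak p}$ is not a DVR.

The cubic lies in $(x,y,z)(xy,yz,zx)$, so $\mu_B(\mathfrak p)=3$. If $\mathfrak p$ were almost canonical, it would be isomorphic to an ideal $\mathfrak a$ with $B/\mathfrak a\in\mathcal U(B)$. Then $B/\mathfrak a$ would be zero or a DVR, which forces $\mu_B(\mathfrak a)\le2$. So $B$ is Gorenstein, although $\mathfrak p$ is neither principal nor almost canonical over $B$.

## References

[BF] V. Barucci, R. Fröberg, *One-dimensional almost Gorenstein rings*, J. Algebra 188 (1997), 418–442.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CGKM] T. D. M. Chau, S. Goto, S. Kumashiro, N. Matsuoka, *Sally modules of canonical ideals in dimension one and 2-AGL rings*, arXiv:1704.00997.

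[DMS] H. Dao, S. Maitra, P. Sridhar, *On reflexive and I-Ulrich modules over curve singularities*, Trans. Amer. Math. Soc. Ser. B 10 (2023).

[DS] M. D'Anna, F. Strazzanti, *When is $\mathfrak m:\mathfrak m$ an almost Gorenstein ring?*, arXiv:2004.02252.

[F] E. Faber, *Trace ideals, normalization chains, and endomorphism rings*, arXiv:1901.04766.

[GE] *Gorenstein endomorphism rings on curve singularities*, arXiv:2205.07064.

[GMP] S. Goto, N. Matsuoka, T. T. Phuong, *Almost Gorenstein rings*, J. Algebra 379 (2013), 355–381.

[GTT] S. Goto, R. Takahashi, N. Taniguchi, *Almost Gorenstein rings – towards a theory of higher dimension*, J. Pure Appl. Algebra 219 (2015); arXiv:1403.3599.

[Ko] T. Kobayashi, *Local rings with self-dual maximal ideal*, arXiv:1812.10341.

[N] H. Nari, *Symmetries on almost symmetric numerical semigroups*, Semigroup Forum 86 (2013), 140–154; numbering as in arXiv:1111.6211.
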